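\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cut}[2]{\|#1\|_{(#2)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Adversarial Testing of All Doubly Transitive Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $t$-online model of property testing, an adversary erases or corrupts $t$ values of the input after each query. Minzer and Zheng showed that low degree polynomials can be tested in this model with $\mathrm{polylog}(t)$ queries. They asked about general locally characterized properties, about properties such as dual BCH whose symmetry group is only doubly transitive, and about local correction.

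We show that double transitivity alone is enough. Every property of functions on $N$ points, linear or not, that is invariant under a doubly transitive group and testable with a constant number of queries is testable with $\mathrm{polylog}(t)$ queries against $t\le N^{1/4}$ online erasures or corruptions. The same holds for tolerant testing and for local correction. In particular, the Kaufman--Sudan theorem holds online over every field, with an optimal exponent. For dual BCH codes we determine the query complexity to be $\Theta(\log t)$.

The proof replaces each query of a classical tester by a value learned from random samples in a set around it. It combines a spectral bound on the sample complexity of learning in Gowers-type norms, valid in every finite abelian group, with the classification of doubly transitive groups.
\end{abstract}

\section{Introduction}
This paper is about the online adversary model of Kalemaj, Raskhodnikova and Varma~\cite{KRV}. An algorithm has query access to $f\colon X\to\Sigma$. After each query, an adversary may erase up to $t$ entries of $f$ or, in the corruption model, overwrite them. The adversary knows $f$, the algorithm and the past queries, but not future coin tosses. The algorithm must answer a question about the original $f$. An algorithm that does so against every adversary is called \emph{$t$-online-erasure resilient} or \emph{$t$-online-corruption resilient}, respectively.

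Classical algebraic testers fail here, because their last query is usually determined by the earlier ones. Minzer and Zheng~\cite{MZ} overcame this for Reed--Muller codes by querying random points of a large subspace. A large enough set of such points supports a dual codeword, and the adversary cannot predict which points will be used. They closed by asking how far the phenomenon extends. Does every local characterization in the sense of Kaufman and Sudan~\cite{KS} give an online tester? Is the dual BCH code testable online? Is local correction possible?

The subspace method does not answer these questions. The dual BCH code consists of traces of low degree univariate polynomials over $\Ff_{2^n}$. Its symmetries $x\mapsto ax+b$ form a doubly transitive group, but they are far too few to move one $\Ff_2$-subspace to a generic other one. For a nonlinear property, there are no dual codewords to look for.

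\paragraph{Our approach.}
We do not design a new test for each property. We simulate the classical tester, whatever it is. When it asks for $f(x)$, we query random points in a set of size $\mathrm{poly}(t)$ around $x$, learn a rough model of $f$ on that set, and answer from the model. The answer may well differ from $f(x)$. We show that, in the presence of a doubly transitive group, the joint distribution of all the answers is nevertheless nearly correct.

\subsection{Our Results}
A group $\Gamma$ of permutations of $X$ is \emph{doubly transitive} if it is transitive on ordered pairs of distinct points. A set of functions is \emph{invariant} if it is closed under $f\mapsto f\circ\gamma$ for $\gamma\in\Gamma$. Three thin families of doubly transitive groups (unitary, Suzuki and Ree) need separate treatment, and we call them \emph{twisted}; see Theorem~\ref{th: classification}.

\begin{theorem}[Main Theorem]\label{th: main}
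For every $q\ge3$ and finite alphabet $\Sigma$ there is $k$, and for every $\eta>0$ there are $C$ and $N_0$, such that the following holds. Let $\Gamma$ be doubly transitive on a set $X$ of size $N\ge N_0$, and let $\mathcal Y,\mathcal N\subseteq\Sigma^X$ be invariant. Suppose that for some $\alpha$, a $q$-query algorithm accepts every $f\in\mathcal Y$ with probability at least $\alpha+\eta$ and every $f\in\mathcal N$ with probability at most $\alpha$. Then for $2\le t\le N^{1/4}$ there is a $t$-online-erasure and corruption resilient algorithm with query complexity $C\log^k t$ satisfying:
\begin{itemize}
\item \textbf{Completeness:} Every $f\in\mathcal Y$ is accepted with probability at least $2/3$.
\item \textbf{Soundness:} Every $f\in\mathcal N$ is rejected with probability at least $2/3$.
\end{itemize}
If the given algorithm is nonadaptive and $\Gamma$ is not twisted, one may take $k=q-2$. If $\mathcal Y$ is a linear code and $\mathcal N$ consists of the functions $\delta$-far from it, then against erasures the completeness can be made perfect.
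\end{theorem}

Since $\mathcal Y$ and $\mathcal N$ are arbitrary, the theorem covers testing, tolerant testing and testing in the low agreement regime. It applies to every constant-query testable affine-invariant property, including the nonlinear ones of~\cite{BFHHL}, and its constants do not depend on the field of the domain.

Kaufman and Sudan~\cite[Theorem 2.9]{KS} showed that a function $\delta$-far from the code $\C$ below violates an $\Omega(\delta/q^2)$ fraction of its defining constraints. Theorem~\ref{th: main} therefore answers the first question of~\cite{MZ}.

\begin{corollary}[Local Characterizations]\label{cor: KS}
Let $\Ff\subseteq\Kk$ be finite fields, let $h\colon\Kk^j\to\Ff$ have support of size $q\ge3$, and let
\[
\C=\Big\{f\colon\Kk^n\to\Ff\ \Big|\ \sum_x h(x)f(Tx)=0\text{ for all affine }T\colon\Kk^j\to\Kk^n\Big\}.
\]
If $N=|\Kk|^n$ is large in terms of $q,|\Ff|,\delta$ and $2\le t\le N^{1/4}$, then $\C$ has a $t$-online-erasure resilient $\delta$-tester with perfect completeness and query complexity $O_{q,|\Ff|,\delta}(\log^{q-2}t)$.
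\end{corollary}

Dual BCH codes are covered by Theorem~\ref{th: main}, and for them we also find the exact order of growth.

\begin{theorem}[Dual BCH Codes]\label{th: bch}
Fix a prime power $r$, a degree $D\ge1$ and $0<\delta\le1/4$. Let $\C$ consist of the functions $x\mapsto\Tr(P(x))$ from $\Ff_{r^n}$ to $\Ff_r$, where $P\in\Ff_{r^n}[x]$ has degree at most $D$. For large $n$ and $2\le t\le r^{n/4}$, the query complexity of $\delta$-testing $\C$ with $t$ online erasures is $\Theta(\log t)$. The upper bound holds with perfect completeness.
\end{theorem}

A \emph{local corrector of radius $\delta$} for a code $\C$ receives a point $x$ and access to a word within distance $\delta$ of some $c\in\C$. It outputs $c(x)$ with probability at least $2/3$.

\begin{theorem}[Local Correction]\label{th: lcc}
For every $q,\Sigma,\delta$ there are $k,C,N_0$ such that the following holds. Let $\C\subseteq\Sigma^X$ be invariant under a doubly transitive group, with $|X|=N\ge N_0$. If $\C$ has a $q$-query local corrector of radius $\delta$, then for $2\le t\le N^{1/4}$ it has a $t$-online-corruption resilient local corrector of radius $\delta/2$ with query complexity $C\log^kt$.
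\end{theorem}

Theorem~\ref{th: main} is sharp in three respects.
\begin{itemize}
\item \emph{Transitivity is not enough.} For even $N$, the property $f(x)=f(x+N/2)$ of Boolean functions on $\mathbb Z_N$ is easy to test. An adversary with $t=1$ who erases the partner of each query makes a random member indistinguishable from a random function.
\item \emph{Nonlinear properties may need two-sided error.} Triangle-freeness of $f\colon\Ff_2^n\setminus\{0\}\to\{0,1\}$ is doubly transitive and testable~\cite{Green}. A one-sided tester can reject only after seeing three points with sum zero. By erasing pairwise sums, the adversary prevents this for $t$ queries.
\item \emph{The exponent $q-2$ is optimal.} Degree $q-2$ polynomials over a fixed prime field of size at least $q$ are characterized by a constraint of weight $q$. Testing them online takes $\Omega(\log^{q-2}t)$ queries~\cite{KMZ}.
\end{itemize}
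We count only queries and make no claim about running time. The constants are large, as is the exponent for twisted groups.

\subsection{Proof Overview}
By invariance, it suffices to sample approximately from the distribution of $(f(\gamma x_1),\dots,f(\gamma x_q))$, for fixed points $x_i$ and a random $\gamma\in\Gamma$. This has two parts.

The first part is a learning theorem (Section~\ref{sec: learning}). On any finite abelian group $G$, a function can be learned up to small error in a Gowers-type norm from $\mathrm{polylog}|G|$ random samples. We prove this by induction on the order of the norm. The structured parts of the derivatives of the function form the diagonals of a matrix. Up to a small spectral error, $O(\log|G|)$ diagonals determine that matrix, and the function correlates with one of its top singular vectors. Learning separately on small tiles then reduces $\mathrm{polylog}|G|$ to $\mathrm{polylog}(t)$.

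The second part shows that errors which are small in this norm are invisible to the tester. Double transitivity lets us put the points $x_i$ in general position. For most groups we then find a subgroup that moves them like a system of pairwise independent linear forms (Section~\ref{sec: untwisted}). For twisted groups the points move along polynomial curves in a nilpotent group. There we use repeated differencing, arranged so that it ends in the center of the group (Section~\ref{sec: twisted}).

\subsection{Related Work}
Linearity and quadraticity were tested online in~\cite{KRV}, and all degrees in~\cite{MZ}. Ben-Eliezer, Kelman, Meir and Raskhodnikova~\cite{BKMR} proved a lower bound of $\Omega(\log^dt)$ for degree $d$ over $\Ff_2$. The closest work is by Kelman, Meir and Zheng~\cite{KMZ}. They obtain the optimal dependence on $t$ for Reed--Muller codes and extend the method to lifted codes. They also give a criterion for other affine-invariant families, but note that they know of no family that meets it. Our use of uniform queries inside large sets comes from~\cite{MZ,KMZ}.

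Alon et al.~\cite{AKKLR} suggested that double transitivity and a low weight dual codeword should imply testability. This is false~\cite{GKS}. Our theorem shows that double transitivity does make testability robust whenever it is present.

For $\Ff_p^n$ with $p$ fixed, small nets in the Gowers norms follow from the inverse theorem of Tao and Ziegler~\cite{TZ}. Bhattacharyya and Gopi~\cite{BG} used them to bound the size of affine-invariant codes, and Tao~\cite{Tao} discusses the general notion under the name of inverse theorem entropy. We need bounds that are uniform in $p$, and we prove them without an inverse theorem. The matrix in that proof is in the spirit of the spectral approach of Candela, Gonz\'alez-S\'anchez and Szegedy~\cite{CGS}, and we sparsify it as in the Alon--Roichman theorem~\cite{AR}. Section~\ref{sec: twisted} is a form of the PET induction of Bergelson~\cite{Ber}, which Leibman~\cite{Lei} used in nilpotent groups.

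\section{Preliminaries}
\subsection{Notations}
Logarithms are to base $2$, distances between functions are fractional Hamming distances, and unspecified distributions are uniform. A function is \emph{bounded} if it takes values in $[-1,1]$. Two distributions are \emph{$\eta$-close} if their total variation distance is at most $\eta$. A term $o(1)$ tends to $0$ as $N\to\infty$ with $q$ fixed, uniformly in $\Gamma$.

\subsection{Spread Algorithms}
\begin{definition}
An algorithm is \emph{$M$-spread} if it first chooses sets $S_1,\dots,S_Q\subseteq X$ of size at least $M$, possibly at random, and then queries a fresh uniform point of each $S_i$.
\end{definition}

\begin{lemma}\label{lm: spread}
Against a $t$-online adversary, an $M$-spread algorithm with $Q$ queries reads an erased or corrupted entry with probability at most $tQ^2/M$.
\end{lemma}
\begin{proof}
At most $tQ$ entries have been touched when any given query is drawn. It hits one of them with probability at most $tQ/M$.
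\end{proof}

\subsection{Cut Norms}
For a finite abelian group $G$, a function $F\colon G\to\mathbb C$ and $m\ge1$, define
\[
\cut{F}{m}=\sup\Big|\E_{z\in G^m}F(z_1+\dots+z_m)\prod_{i=1}^mb_i(z)\Big|.
\]
The supremum is over bounded $b_1,\dots,b_m$ such that $b_i$ does not depend on $z_i$. This is a translation-invariant seminorm, and $\cut F1=|\E F|$. Replacing $z_m$ by $z_m+z_{m+1}$ shows that it is nondecreasing in $m$. Write $\Delta_hF(x)=F(x+h)\overline{F(x)}$. For $m\ge2$, applying Cauchy--Schwarz to remove $b_m$ and duplicate $z_m$ gives
\begin{equation}\label{eq: cs}
\cut Fm^2\le\E_h\cut{\Delta_hF}{m-1}.
\end{equation}
Iterating bounds the cut norm by the Gowers norm:
\begin{equation}\label{eq: gowers}
\cut Fm^{2^m}\le\E_{x,h_1,\dots,h_m}\Delta_{h_1}\cdots\Delta_{h_m}F(x).
\end{equation}
The next lemma is a form of the standard generalized von Neumann inequality.

\begin{lemma}\label{lm: linear}
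Let $L_j\colon\Psi\to A_j$, for $0\le j\le m$, be homomorphisms of finite abelian groups with $L_0(\ker L_j)=A_0$ for all $j\ge1$. For $F\colon A_0\to\mathbb C$ and bounded $f_1,\dots,f_m$,
\[
\Big|\E_{\psi\in\Psi}F(L_0\psi)\prod_{j=1}^mf_j(L_j\psi)\Big|\le\cut Fm.
\]
\end{lemma}
\begin{proof}
For $z\in A_0$ fix $\psi_j(z)\in\ker L_j$ with $L_0\psi_j(z)=z$. Replace $\psi$ by $\psi+\sum_j\psi_j(z_j)$ and average over $z_1,\dots,z_m$. For fixed $\psi$, the argument of $F$ is $L_0\psi+\sum_j z_j$, and the argument of $f_j$ does not depend on $z_j$.
\end{proof}

\subsection{Doubly Transitive Groups}
We use the following consequence of the classification of finite simple groups; see~\cite[Sections 7.3--7.4]{Cam} and~\cite[Section 7.7]{DM}.

\begin{theorem}\label{th: classification}
With finitely many exceptions, every doubly transitive group $\Gamma$ on a finite set $X$ satisfies one of the following, up to relabeling $X$.
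\begin{enumerate}
\item[(a)] $\Gamma$ contains the alternating group on $X$.
\item[(b)] $X=\Ff_r^a$, and $\Gamma$ contains the translations and one of $\mathrm{SL}_a(r)$ with $a\ge2$, $\mathrm{Sp}_a(r)$ with $a$ even, or $G_2(r)$ with $a=6$ and $r$ even.
\item[(c)] $X$ is a field, $\Gamma$ contains the translations, and every element of $\Gamma$ has the form $x\mapsto hx^\sigma+b$ for a field automorphism $\sigma$.
\item[(d)] $X$ is the set of points of the projective space of $\Ff_r^a$, with $a\ge2$, and $\Gamma\supseteq\mathrm{PSL}_a(r)$.
\item[(e)] $\Gamma=\mathrm{Sp}_{2a}(2)$, and $X$ is the set of quadratic forms of a given type that polarize to the symplectic form.
\item[(f)] $\Gamma$ contains $\mathrm{PSU}_3(r)$, $\mathrm{Sz}(r)$ or $\mathrm{Ree}(r)$ in its natural action on $r^3+1$, $r^2+1$ or $r^3+1$ points, respectively. We call these groups \emph{twisted}.
\end{enumerate}
\end{theorem}

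\section{Learning in the Cut Norm}\label{sec: learning}
\subsection{A Small Family of Test Functions}
We need the matrix Hoeffding inequality~\cite[Theorem 1.3]{Tropp}, applied to symmetric dilations. It says that the average of $s$ independent real $n\times n$ matrices, each of mean zero and operator norm at most $2$, has norm at least $\eps$ with probability at most $2ne^{-s\eps^2/32}$.

\begin{theorem}\label{th: family}
For every $m\ge2$ there is $C$ such that the following holds for every finite abelian group $G\ne0$ and $0<\delta\le1/2$. There is a family $\Phi$ of bounded functions on $G$ with
\[
\log|\Phi|\le\delta^{-C}\log^{m-1}|G|
\]
such that every bounded $F$ with $\cut Fm\ge\delta$ has $|\E F\phi|\ge\delta^C$ for some $\phi\in\Phi$.
\end{theorem}
\begin{proof}
For $m=2$, Parseval's identity shows that $\cut F2$ is at most the largest absolute value of a Fourier coefficient of $F$. So we may take the real and imaginary parts of the characters.

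Let $m\ge3$. Let $\Phi'$ be the family for $m-1$ and $\delta^2/2$, enlarged to contain $0$ and to be closed under negation. Suppose that $\cut Fm\ge\delta$. By~\eqref{eq: cs}, at least a $\delta^2/2$ fraction of $h$ have $\cut{\Delta_hF}{m-1}\ge\delta^2/2$. Hence we can choose $\phi_h\in\Phi'$ such that
\[
\E_{x,h}F(x)\phi_h(x)F(x+h)\ge\rho,
\]
where $\rho=\delta^{O_m(1)}$ does not depend on $F$.

Work in real $L^2(G)$ with the uniform probability measure. Define $T_hu(x)=\phi_h(x)u(x+h)$ and $T=\E_hT_h$. Then $\|T_h\|\le1$ and $\langle F,TF\rangle\ge\rho$. The kernel of $T$ is $\phi_{y-x}(x)$, which is bounded. So $T$ has Hilbert--Schmidt norm at most $1$, and its $j$th singular value is at most $j^{-1/2}$.

By the matrix Hoeffding inequality, there are $h_1,\dots,h_s$ with $s=O(\rho^{-2}\log|G|)$ such that $T'=\frac1s\sum_iT_{h_i}$ satisfies $\|T-T'\|\le\rho/8$. Fix a singular value decomposition $T'=\sum_j\sigma_j\langle\cdot,v_j\rangle u_j$ that depends only on $T'$. Then $\sigma_j\le1$ and $\sigma_j\le j^{-1/2}+\rho/8$. In particular, at most $8/\rho^2$ singular values exceed $\rho/2$.

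We have $\langle F,T'F\rangle\ge7\rho/8$, and the singular values that are at most $\rho/2$ contribute at most $\rho/2$. Thus some $j\le8/\rho^2$ has $|\langle F,u_j\rangle|\ge\rho^3/22$. Truncate $u_j$ to $[-K,K]$, where $K=44/\rho^3$. Since $\|u_j\|_2=1$, this changes the inner product by at most $1/K$. Dividing by $K$ gives a bounded $\phi$ with $|\langle F,\phi\rangle|\ge K^{-2}$.The function $\phi$ is determined by $j$ and the $s$ pairs $(h_i,\phi_{h_i})$. Let $\Phi$ contain the function obtained from every such choice. Then $\log|\Phi|\le s(\log|G|+\log|\Phi'|)+\log(8/\rho^2)$, which completes the induction.
\end{proof}

\subsection{Learning Tile by Tile}
We next localize the norm. If a set $I$ is embedded in a group $G_I$, write $F_I$ for $F|_I$ extended by zero to $G_I$.

\begin{lemma}\label{lm: tiles}
Let $A$ be an elementary abelian $p$-group, $m\ge2$ and $2\le M\le|A|$. There is a partition of $A$ into \emph{tiles} $I$ of size at least $M$, each embedded in an abelian group $G_I$ of order at most $4mM^2$, such that every bounded $F$ on $A$ satisfies
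\[
\cut Fm\le(m+1)(m+4)^m\sum_I\frac{|I|}{|A|}\cut{F_I}m.
\]
\end{lemma}
\begin{proof}
Let $P\subseteq A$ be nonempty. Adding an independent uniform element of $P$ to each variable in the definition of the norm gives
\begin{equation}\label{eq: local}
\cut Fm\le\E_{x\in A}\ \sup_{b_1,\dots,b_m}\Big|\E_{z\in P^m}F(x+z_1+\dots+z_m)\prod_ib_i(z)\Big|,
\end{equation}
where again $b_i$ is bounded and does not depend on $z_i$. If $p\le4mM$, let $P$ be a smallest subgroup of order at least $M$. Its cosets are the required tiles.

Otherwise, fix $v\ne0$ and take $P=\{0,v,\dots,(M-1)v\}$. Cut every coset of $\langle v\rangle\cong\mathbb Z_p$ into intervals of length in $[M,2M)$. Embed each as an interval in $G_I=\mathbb Z_{(m+4)M}$. For fixed $x$, split $F$ in~\eqref{eq: local} into its restrictions to the tiles that meet the window $x+\{0,\dots,mM-1\}v$.

Such a tile and the window lie together in an interval of length at most $(m+4)M<p$, so we can compute the tile's contribution inside $G_I$. Absorb the indicator of $0\le z_j<M$ into some $b_i$ with $i\ne j$. This shows that the contribution is at most $(m+4)^m\cut{F_I}m$. Finally, $I$ meets the windows of at most $|I|+mM\le(m+1)|I|$ points $x$.
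\end{proof}

\begin{lemma}\label{lm: learner}
In the setting of Lemma~\ref{lm: tiles}, let $f\colon A\to\Sigma$ and $\delta>0$. There is a \emph{learner} that queries $f$ at $O_{m,\Sigma,\delta}(\log^{m-1}M)$ independent uniform points of a tile, and outputs a distribution $g(x)=(g_\sigma(x))_{\sigma\in\Sigma}$ for every $x$ in that tile. If it is run on every tile, then for each $\sigma\in\Sigma$,
\[
\E\cut{1_{f=\sigma}-g_\sigma}m\le\delta.
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be the family of Theorem~\ref{th: family} for $G_I$ and a small $\delta'>0$, and put $\rho=(\delta')^C$. Use the samples to estimate $\E_{x\in I}1_{f(x)=\sigma}\phi(x)$ for all $\sigma\in\Sigma$ and $\phi\in\Phi$. By Hoeffding's inequality and a union bound, the stated number of samples makes all estimates accurate to within $\rho/3$, except with probability $\delta'$.

The learner outputs a $g$ for which each $\E_{x\in I}g_\sigma(x)\phi(x)$ is within $\rho/3$ of the corresponding estimate. If there is none, it outputs an arbitrary $g$. When the estimates are accurate, such a $g$ exists, since $f$ itself gives one. In that case $(1_{f=\sigma}-g_\sigma)_I$ has correlation less than $\rho$ with every $\phi\in\Phi$, so its norm is less than $\delta'$. Its expected norm is therefore at most $2\delta'$. Apply Lemma~\ref{lm: tiles}, with $\delta'$ small enough.
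\end{proof}

\section{The Untwisted Case}\label{sec: untwisted}
The following proposition contains all the group theory that we need. We prove it here for types (a)--(e), and in Section~\ref{sec: twisted} for type (f).

\begin{proposition}\label{prop: control}
For every $q\ge3$ there is $m\ge2$, and for every $\eps>0$ there are $\delta>0$ and $N_0$, with the following property. Let $\Gamma$ be doubly transitive on $N\ge N_0$ points. Then there are a subgroup $\Psi\le\Gamma$ and a set of \emph{good} pairs, containing at least a $1-\eps$ fraction of the ordered pairs of distinct points, for which the following holds.

Suppose that $(y_i,y_j)$ is good for all distinct $i,j\in[q]$. Then each orbit $\Psi y_i$ is partitioned into \emph{blocks}, each identified with an elementary abelian group of order at least $N^{1/3}/2$. Writing $B(x)$ for the block containing $x$, for all bounded $f_1,\dots,f_q$ on $X$ and every $i$,
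\[
\E_{\psi\in\Psi}\cut{f_i|_{B(\psi y_i)}}m\le\delta\quad\Longrightarrow\quad\Big|\E_{\psi\in\Psi}\prod_{j=1}^qf_j(\psi y_j)\Big|\le\eps.
\]
If $\Gamma$ is not twisted, one may take $m=q-1$.
\end{proposition}

\subsection{Groups with a Large Abelian Subgroup}
Suppose that $\Gamma$ has an elementary abelian subgroup $\Psi$ such that all but an $o(1)$ fraction of pairs $(y,y')$ satisfy
\begin{equation}\label{eq: criterion}
|\Psi y|\ge N^{1/3}/2,\qquad\text{and the stabilizer }\Psi_{y'}\text{ is transitive on }\Psi y.
\end{equation}
Call these pairs good, and let $\Psi y_i\cong\Psi/\Psi_{y_i}$ be a single block. Lemma~\ref{lm: linear}, applied to the quotient maps $\Psi\to\Psi/\Psi_{y_j}$, proves the proposition with $m=q-1$ and $\delta=\eps$. We now find such a $\Psi$ in four cases.

\paragraph{Type (a).}
Let $2^j\in(\sqrt N/2,\sqrt N]$. Split $X$ into parts of size $2^j$, with fewer than $\sqrt N$ points left over. Let $\Psi$ be the product of copies of $\Ff_2^j$, each acting regularly on one part. These permutations are even for $j\ge2$. Pairs in different parts satisfy~\eqref{eq: criterion}.

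\paragraph{Type (b).}
We choose a subspace $A$ with $|A|\ge\sqrt N$ and an additive group $R$ of linear maps $\nu\colon X\to A$ that vanish on $A$, such that $1+\nu\in\Gamma$ for all $\nu\in R$. The maps $y\mapsto y+\nu(y)+w$, with $\nu\in R$ and $w\in A$, then form an elementary abelian group $\Psi$. Its orbits are the cosets of $A$, and the stabilizer of $y'$ sends $y$ to the points $y+\nu(y-y')$. So it suffices that $\{\nu(v):\nu\in R\}=A$ for all but an $o(1)$ fraction of $v$.

For $\mathrm{SL}_a(r)$, take $\dim A=\lceil a/2\rceil$ and all such maps $\nu$. For $\mathrm{Sp}_a(r)$, write vectors as $(u,w)$ with the form $u\cdot w'-u'\cdot w$. Take $A=\{u=0\}$ and $\nu(u,w)=(0,Su)$ with $S$ symmetric. In both cases every $v\notin A$ works.

For $G_2(r)\le\mathrm{Sp}_6(r)$ with $r$ even, use the root subgroups of the three highest roots. In a basis of weight vectors, they generate the maps $(u,w)\mapsto(u,w+Su)$ with
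\[
S=\begin{pmatrix}c^2&s&s'\\ s&0&c\\ s'&c&0\end{pmatrix},\qquad c,s,s'\in\Ff_r.
\]
If $u_1\ne0$, the additive map $(c,s,s')\mapsto Su$ is injective. Indeed, if $Su=0$, the last two rows give $su_2+s'u_3=2cu_2u_3/u_1=0$. The first row then gives $c=0$, and so $s=s'=0$. The map is therefore onto, and every $v$ with $u_1\ne0$ works.

\paragraph{Type (d) with $a\ge3$.}
Let $A\le\Ff_r^a$ have dimension $\lfloor a/2\rfloor$. Let $\Psi$ consist of the maps $1+\nu$, where $\nu\colon\Ff_r^a\to A$ is linear and vanishes on $A$. For $v\notin A$, the orbit of the point $[v]$ is $\{[v+w]:w\in A\}$, which has size at least $\sqrt{N/2}$. If $v,v'$ are independent modulo $A$, we can prescribe $\nu(v)$ while keeping $\nu(v')=0$. This covers all but an $O(r^{1-\lceil a/2\rceil})=o(1)$ fraction of pairs.

\paragraph{Type (e).}
The points are the forms $Q_{\alpha,\beta}(u,w)=u\cdot w+\alpha\cdot u+\beta\cdot w$, where $\alpha,\beta\in\Ff_2^a$ and $\alpha\cdot\beta$ is prescribed. Let $\Psi$ consist of the maps $(u,w)\mapsto(u,w+Su)$ with $S$ symmetric. Such a map fixes $\beta$ and adds $L_\beta(S)=\diag(S)+S\beta$ to $\alpha$. Note that $L_\beta(S)\in\beta^\perp$.

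We claim that $(L_\beta,L_{\beta'})$ is onto $\beta^\perp\times\beta'^\perp$ when $\beta,\beta'$ are independent. Suppose that $(\lambda,\lambda')$ annihilates the image. Taking $S=ee^\top$ gives
\[
(\lambda\cdot e)(1+\beta\cdot e)+(\lambda'\cdot e)(1+\beta'\cdot e)=0\qquad\text{for all }e.
\]
So $\lambda$ vanishes on $\{e:\beta\cdot e=0,\ \beta'\cdot e=1\}$, a set that spans $\beta^\perp$. Thus $\lambda\in\{0,\beta\}$, and likewise $\lambda'\in\{0,\beta'\}$, proving the claim. Hence~\eqref{eq: criterion} holds for all but an $O(2^{-a})$ fraction of pairs, with orbits of size $2^{a-1}$.

\subsection{Groups Acting on a Line}
Type (c), and type (d) with $a=2$, remain. Here $X$ is a field $\Kk$, possibly with a point $\infty$ added. The group $\Gamma$ contains
\[
\Psi=\{x\mapsto hx+b:\ h\in H,\ b\in\Kk\}
\]
for a subgroup $H\le\Kk^*$ of index at most $\log N$. In type (d) the index is at most $2$. In type (c), the stabilizer of $0$ has order at least $N-1$, and $\Kk$ has at most $\log N$ automorphisms. Call a pair good if both points lie in $\Kk$, and let $\Kk$ be a single block.

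Expanding the indicator of $H$ in multiplicative characters, with $\chi(0)=0$, gives
\[
\E_{\psi\in\Psi}\prod_jf_j(\psi y_j)=\frac{|\Kk|}{|\Kk|-1}\sum_{\chi|_H=1}\ \E_{b,h\in\Kk}\chi(h)\prod_jf_j(b+hy_j).
\]
The forms $h$ and $b+hy_j$ are pairwise independent. By Lemma~\ref{lm: linear}, the trivial character contributes at most $\cut{f_i}{q-1}+o(1)$, and each other character contributes $O(\cut\chi q)$.

We bound $\cut\chi q$ using~\eqref{eq: gowers}. For all but a $4^q/|\Kk|$ fraction of $(h_1,\dots,h_q)$, the $2^q$ subset sums are distinct. In that case the average over $x$ is an average of $\chi$ over the values of a polynomial with $2^q$ distinct roots, at least one of them simple. Weil's bound~\cite[Theorem 5.41]{LN} shows that its absolute value is at most $2^q/\sqrt{|\Kk|}$. So $\cut\chi q=O_q(N^{-2^{-q-1}})$, and the at most $\log N$ nontrivial characters contribute $o(1)$ in total. This proves the proposition with $m=q-1$ and $\delta=\eps/2$.

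\section{The Twisted Case}\label{sec: twisted}
\subsection{The Point Stabilizer}
In type (f) we can write $X=U\cup\{\infty\}$, where $U$ is one of the following groups (see~\cite[Section 7.7]{DM}, and~\cite{DW} for the Ree coordinates).
\begin{itemize}
\item \emph{Unitary:} $\Ff=\Ff_{r^2}$, $\theta=r$, $U=\{(a,b)\in\Ff^2:b+b^\theta+a^{1+\theta}=0\}$, and
\[(a,b)(a',b')=(a+a',\,b+b'-aa'^\theta).\]
\item \emph{Suzuki:} $\Ff=\Ff_r$, $r=2^{2\ell+1}$, $\theta=2^{\ell+1}$, $U=\Ff^2$, and
\[(a,b)(a',b')=(a+a',\,b+b'+aa'^\theta).\]
\item \emph{Ree:} $\Ff=\Ff_r$, $r=3^{2\ell+1}$, $\theta=3^{\ell+1}$, $U=\Ff^3$, and
\[(a,b,c)(a',b',c')=(a+a',\,b+b'+aa'^\theta,\,c+c'+ab'-ba'-aa'^{1+\theta}).\]
\end{itemize}
Let $d\in\{2,3\}$ be the number of coordinates. For $s\in\Ff$ put $s\star(a,b,c)=(sa,s^{1+\theta}b,s^{2+\theta}c)$, omitting $c$ when $d=2$. This is an automorphism of $U$ if $s\ne0$. The group $\Gamma$ contains
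\[
\Psi=\{w\mapsto u\,(s\star w):\ u\in U,\ s\in T\}
\]
for a subgroup $T\le\Ff^*$ of index at most $3$. The elements whose first $d-1$ coordinates vanish form a central elementary abelian subgroup $Z$ of order $r$. The blocks are the cosets of $Z$.

The map $s\mapsto s^\theta$ is additive, and $\theta=O(\sqrt{|\Ff|})$. Give $a,a^\theta,b,c$ the bidegrees $(1,0),(0,1),(1,1),(2,1)$. Each coordinate of a product or an inverse is then a bihomogeneous polynomial in these quantities, with the bidegree of that coordinate.

It follows that in the last coordinate of $(s\star w)^{-1}((s+h)\star w)$, viewed as a polynomial in $s$ and $s^\theta$, the coefficient of $s^{d-1}$ has the form $\kappa(w)h^\theta$. Multiplying $w$ by $z\in Z$ adds the last coordinate of $z$ to $\kappa(w)$. So $\kappa$ vanishes on at most a $1/r$ fraction of $U$. Call $(y,y')$ good if $y,y'\in U$ and $\kappa(y^{-1}y')\ne0$. All but an $O(1/r)$ fraction of pairs are good.

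\subsection{Polynomial Maps}
Let $\Hh$ be the set of maps $\Ff\to U$ whose $i$th coordinate is a linear combination of the monomials $s^{j}(s^\theta)^{j'}$ with $(j,j')$ at most the bidegree of that coordinate. For large $r$, these monomials are linearly independent as functions. Such a term in the $i$th coordinate has \emph{defect} $i-j-j'$. Let $\Hh_e$ consist of the maps all of whose terms have defect at least $e$.

By bihomogeneity, $\Hh$ is a group under pointwise multiplication, and defects add when terms are multiplied. This gives the following facts.
\begin{itemize}
\item The terms of defect less than $e$ in a product or inverse depend only on the terms of defect less than $e$ in the factors. So $\Hh_e$ is normal, and two maps lie in the same coset of $\Hh_e$ exactly when their terms of defect less than $e$ agree.
\item For $e\ge1$, multiplying elements of $\Hh_e$ adds their terms of defect $e$.
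\item If $\pi\in\Hh_e$, then $\pi(s+h)$ and $\pi(s)$ have the same terms of defect at most $e$.
\end{itemize}
Let $\G_e=\{\pi\in\Hh_e:\pi(0)=1\}$. Then $\G_d=\{1\}$, and $\G_{d-1}$ consists of $Z$-valued maps with last coordinate $\alpha s+\beta s^\theta$. The \emph{level} of $\pi\in\G_0\setminus\{1\}$ is the largest $e$ with $\pi\in\G_e$. Define
\[
\partial_h\pi(s)=\pi(s)^{-1}\pi(s+h)\pi(h)^{-1}.
\]
If $\pi\in\G_e$, then $\pi(s)^{-1}\pi(s+h)$ lies in $\Hh_{e+1}$, and hence so does its constant term $\pi(h)$. Thus
\begin{equation}\label{eq: derivative}
\partial_h\G_e\subseteq\G_{e+1}.
\end{equation}

A map of level $0$ is \emph{regular} if its terms of defect $0$ are those of $s\mapsto(s\star w)^{-1}$, for some $w$ with $\kappa(w)\ne0$. A map of level $e\ge1$ is \emph{regular} if its last coordinate has a nonzero term of defect $e$. The map $1$ is not regular.

\begin{lemma}\label{lm: regular}
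Let $\pi$ be regular of level $e\le d-2$, and let $\pi'\in\G_e$ be regular or equal to $1$. Put $\rho=\pi^{-1}\pi'$. Then $\pi'\cdot\partial_h\rho$ is regular for all but at most $\theta$ values of $h$.
\end{lemma}
\begin{proof}
By~\eqref{eq: derivative}, $\partial_h\rho\in\G_{e+1}$. If $\pi'$ has level $e$, its terms of defect $e$ are unchanged and we are done.

Otherwise $\pi'\in\G_{e+1}$, so the terms of defect $e+1$ in $\pi'$ and $\partial_h\rho$ add. It suffices to find a term of defect $e+1$ in the last coordinate of $\partial_h\rho$ whose coefficient is a nonconstant polynomial in $h$ of degree at most $\theta$. Note that $\rho$ and $\pi^{-1}$ have the same terms of defect $e$.

If $e=0$, write $\rho(s)=(s\star w)\rho'(s)$ with $\kappa(w)\ne0$ and $\rho'\in\G_1$. Then
\[
\partial_h\rho(s)=\rho'(s)^{-1}\cdot\big[(s\star w)^{-1}((s+h)\star w)\big]\cdot\rho'(s+h)\cdot\rho(h)^{-1}.
\]
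All four factors lie in $\Hh_1$. The terms of defect $1$ in the first and third cancel, and the fourth is constant. So the coefficient of $s^{d-1}$ in the last coordinate is $\kappa(w)h^\theta$.

If $e=1$, we are in the Ree case. The map $\rho$ takes values in $\{a=0\}$, where the group law is addition. Its last coordinate has a nonzero quadratic part $\alpha s^2+\beta s^{1+\theta}$. The coefficient of $s$ in the last coordinate of $\partial_h\rho$ is $2\alpha h+\beta h^\theta$. This is nonconstant because the characteristic is $3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: control} for Twisted Groups}
Take $i=1$ without loss of generality, and suppose that $|\E_\psi\prod_jf_j(\psi y_j)|>\eps$. A \emph{system} consists of $\pi_1=1$, distinct regular maps $\pi_2,\dots,\pi_n$, and bounded functions $\omega,F_2,\dots,F_n$. Its \emph{value} is
\[
\Lambda=\E_{u\in U,\,s\in\Ff}\ \omega(s)\,f_1(u)\prod_{j=2}^nF_j(u\,\pi_j(s)).
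\]
The function $f_1$ will never change. Start with $\omega=1_T$, $F_j=f_j$ and $\pi_j(s)=s\star(y_1^{-1}y_j)$. These maps are regular because the pairs are good. Changing the variable $u$ shows that $|\Lambda|\ge\eps/4$.

\paragraph{One step.}
Choose $l\ge2$ such that $\pi_l$ has the smallest level in the system, and suppose that this level is at most $d-2$. Put $\rho_j=\pi_l^{-1}\pi_j$ and $F_1=f_1$. Substituting $v=u\pi_l(s)$ and applying Cauchy--Schwarz in $v$ gives
\[
\Lambda^2\le\E_h\E_{v,s}\ \omega(s)\omega(s+h)\prod_{j\ne l}F_j(v\rho_j(s))\,F_j(v\rho_j(s+h)).
\]
In terms of $u$, the two arguments of $F_j$ are $u\,\pi_j(s)$ and $u\,\pi_j(s)\,\partial_h\rho_j(s)\,\rho_j(h)$. Absorb the constant $\rho_j(h)$ into the second copy of $F_j$. Thus $\pi_l$ is deleted, and every other $\pi_j$ is kept and acquires a \emph{copy} $\pi_j\cdot\partial_h\rho_j$.

By Lemma~\ref{lm: regular}, all copies are regular except for an $n\theta/|\Ff|$ fraction of $h$. If this fraction is at most $\Lambda^2/2$, we can fix an $h$ for which all copies are regular and the inner average is at least $\Lambda^2/2$. Merge equal maps by multiplying their functions. No copy equals $1$, so $f_1$ is unaffected. We obtain a system with at most $2n$ maps and value at least $\Lambda^2/2$. Call this a \emph{step at $\pi_l$}.

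\paragraph{Termination.}
By~\eqref{eq: derivative}, a step at $\pi_l$ has two properties for each $e$.
\begin{enumerate}
\item[(i)] If $\pi_j\in\pi_l\G_e$, then its copy lies in $\pi_j\G_{e+1}$.
\item[(ii)] If $\pi_j\notin\pi_l\G_e$, then its copy lies outside $\pi_l\G_e$.
\end{enumerate}
For (ii), let $e'<e$ be the level of $\rho_j$. The copy lies in $\pi_j\G_{e'+1}$, which is disjoint from $\pi_l\G_{e'+1}$.

Let $e_0\le d-2$ be the smallest level present. We claim that for $e_0<e\le d$, any coset of $\G_e$ contained in $\G_{e_0}\setminus\G_{e_0+1}$ can be emptied by steps at maps in that coset, and that the number of steps is bounded in terms of $n$. We use downward induction on $e$. For $e=d$, one step suffices by (ii). For $e<d$, properties (i) and (ii) show that steps inside the coset never cause an empty coset of $\G_{e+1}$ within it to become occupied. So we can empty its occupied cosets of $\G_{e+1}$ one after another. This proves the claim.

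By (i), these steps create no newly occupied coset of $\G_{e_0+1}$. We can therefore remove all maps of level $e_0$. Doing so for $e_0=0,\dots,d-2$ takes at most $R=R(q)$ steps. For large $N$, we end with a system of $n\le m:=2^Rq$ maps, all in $\G_{d-1}$, whose value satisfies $|\Lambda|\ge(\eps/8)^{2^R}$.

\paragraph{The final system.}
Write $Z$ additively. For $j\ge2$, the map $\pi_j\colon\Ff\to Z$ is now nonzero and of the form $\alpha s+\beta s^\theta$. Its image $Z_j$ has index at most $3$ in $Z$. In the unitary case, this is because $\pi_j$ is $\Ff_r$-linear and hence onto. In the other cases, $\gcd(\theta-1,r-1)\le2$, so the kernel has at most $3$ elements.

For $z\in Z_j$ fix $s_j(z)$ with $\pi_j(s_j(z))=-z$. Replace $(u,s)$ by
\[
\Big(u\cdot(z_1+\dots+z_n),\ s+\sum_{j\ge2}s_j(z_j)\Big),
\]
and average over $z_1\in Z$ and $z_j\in Z_j$. The argument of $F_j$ does not depend on $z_j$, and the argument of $\omega$ does not depend on $z_1$. Absorbing the indicators of the $Z_j$ into the factor $\omega$, we get
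\[
(\eps/8)^{2^R}\le|\Lambda|\le3^n\E_u\cut{f_1|_{uZ}}n\le3^m\E_u\cut{f_1|_{uZ}}m.
\]
Since $\psi y_1$ is uniform in $U$, the proposition holds with any $\delta<3^{-m}(\eps/8)^{2^R}$. \qed

\section{Online Resilient Testers and Correctors}
\subsection{Simulating a Query Pattern}
\begin{theorem}\label{th: simulation}
Let $q\ge3$ and let $m$ be as in Proposition~\ref{prop: control}. For every $\Sigma$ and $\eta>0$ there are $C,N_0$ such that the following holds. Let $\Gamma$ be doubly transitive on $N\ge N_0$ points, let $x_1,\dots,x_q$ be distinct, and let $2\le M\le N^{1/3}/2$. There is an $M$-spread algorithm that makes at most $C\log^{m-1}M$ queries to $f\colon X\to\Sigma$ and outputs $\sigma\in\Sigma^q$ such that, for uniform $\gamma\in\Gamma$:
\begin{itemize}
\item The law of $\sigma$ is $\eta$-close to that of $(f(\gamma x_1),\dots,f(\gamma x_q))$.
\item Along with its sets, the algorithm chooses a uniformly distributed point $x^*$. For every $c\colon X\to\Sigma$, the law of $(c(x^*),\sigma_2,\dots,\sigma_q)$ is $\eta$-close to that of $(c(\gamma x_1),f(\gamma x_2),\dots,f(\gamma x_q))$.
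\end{itemize}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop: control} with a small $\eps$, obtaining $\delta$ and $\Psi$. Partition each block into tiles by Lemma~\ref{lm: tiles}, and use the learner of Lemma~\ref{lm: learner} with accuracy $\eps\delta$. The algorithm is as follows.
\begin{enumerate}
\item Choose $\gamma_0,\gamma_1\in\Gamma$ and $\psi\in\Psi$ uniformly. Put $y_j=\gamma_1x_j$ and $x^*=\gamma_0\psi y_1$.
\item If some pair $(y_i,y_j)$ with $i\ne j$ is not good, output an arbitrary string.
\item For each $j$, run the learner for $f'=f\circ\gamma_0$ on the tile containing $\psi y_j$, with fresh samples. Call the result $g_j$.
\item Draw each $\sigma_j$ independently from $g_j(\psi y_j)$.
\end{enumerate}
The algorithm is $M$-spread and has the stated query complexity. The element $\gamma=\gamma_0\psi\gamma_1$ is uniform in $\Gamma$. By double transitivity, step 2 applies with probability at most $q^2\eps$.

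Fix $\gamma_0$ and $\gamma_1$ for which step 2 does not apply. The output law is unchanged if, for each $j$, we run the learner on all tiles of $\Psi y_j$ before choosing $\psi$. Then $g_j$ is defined on the whole orbit, and a given string $\sigma$ is output with probability
\[
\E_{g_1,\dots,g_q}\ \E_\psi\prod_jg_{j,\sigma_j}(\psi y_j).
\]
Replace the functions $g_{j,\sigma_j}$ by $1_{f'=\sigma_j}$ one at a time. The $i$th replacement changes the inner average by an expression of the kind in Proposition~\ref{prop: control}, with $f_i=1_{f'=\sigma_i}-g_{i,\sigma_i}$.

By Lemma~\ref{lm: learner} and Markov's inequality, the average norm of this $f_i$ over blocks is at most $\delta$, except with probability $\eps$. So each replacement costs at most $2\eps$ in expectation. The total variation error is at most $q^2\eps+2q|\Sigma|^q\eps$, which is at most $\eta$ for small $\eps$.

For the second item, keep the function $1_{c\circ\gamma_0=\sigma_1}$ in the first position and replace only the others.
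\end{proof}

\subsection{Proof of Theorem~\ref{th: main}}
For fixed coins, an adaptive algorithm is a decision tree with at most $|\Sigma|^q$ query nodes. Querying all of them makes it nonadaptive. So, after changing $q$ and padding, assume that the algorithm chooses $q$ distinct points and decides from their values.

By invariance, running it on $f\circ\gamma$ for uniform $\gamma$ preserves its guarantees. Supply its answers using Theorem~\ref{th: simulation} with accuracy $\eta/4$. Repeat this $O(\eta^{-2})$ times, and accept if at least an $\alpha+\eta/2$ fraction of the runs accept. The result is an $M$-spread algorithm with $Q=O(\log^{m-1}M)$ queries. Without an adversary, its error is at most $1/10$.

Set $M=\lceil C_1t^{5/4}\rceil$, with $C_1$ large enough that $tQ^2/M\le1/100$ for all $t\ge2$. Since $t\le N^{1/4}$, we have $M\le N^{1/3}/2$ for large $N$. By Lemma~\ref{lm: spread}, the adversary adds at most $1/100$ to the error. This proves the theorem with $k=m-1$, which is $q-2$ for untwisted groups.

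For a linear code $\C$, we obtain perfect completeness by the argument of Ben-Sasson, Harsha and Raskhodnikova~\cite{BHR}. Use the same random query set $S$, and reject exactly when no query is erased and $f|_S\notin\C|_S$. Codewords are never rejected.

Let $f$ be $\delta$-far and let $c$ be a uniform codeword, so that $f+c$ is also $\delta$-far. For any $S$ with $f|_S\in\C|_S$, the restrictions $(f+c)|_S$ and $c|_S$ have the same law. Comparing the acceptance probabilities of the two-sided algorithm on these inputs gives $\Pr_S[f|_S\notin\C|_S]\ge8/10$. The adversary lowers the rejection probability by at most $1/100$. \qed

\subsection{Proof of Theorem~\ref{th: lcc}}
Amplify the corrector to error $\delta/40$ and make it nonadaptive. Let $f$ be within $\delta/2$ of $c\in\C$, and fix a point $x_1$. If the corrector for $x_1$ asks for the entry at $x_1$, answer with a fixed symbol. For large $N$, the word that it sees is still within $\delta$ of the codeword. So it chooses distinct points $x_2,\dots,x_{q'}\ne x_1$ and a decoding map $\mathrm{Dec}$, where $q'=O_{q,\Sigma,\delta}(1)$. By invariance of $\C$,
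\[
\Pr\big[\mathrm{Dec}(f(\gamma x_2),\dots,f(\gamma x_{q'}))\ne c(\gamma x_1)\big]\le\delta/40.
\]
Apply the second item of Theorem~\ref{th: simulation} with $\eta=\delta/40$. We get an $M$-spread algorithm that chooses a uniform $x^*$ and outputs $c(x^*)$ with probability at least $1-\delta/20$.

Let $\mathcal A(x)$ be this algorithm conditioned on $x^*=x$. It is still $M$-spread, since the conditioning affects only its initial choices. Running $\mathcal A(x)$ independently for all $x$ defines a random word $f'$. By Markov's inequality, $f'$ is within $\delta$ of $c$ with probability at least $19/20$.

To correct a given point, run the amplified corrector on $f'$, computing only the entries that it requests. This is an $M$-spread algorithm with $\mathrm{polylog}(M)$ queries. Choosing $M$ as above, the total error is at most $1/20+\delta/40+1/100<1/3$. \qed

\section{Dual BCH Codes: Proof of Theorem~\ref{th: bch}}
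Write $\Kk=\Ff_{r^n}$. Constants in this section may depend on $r,D,\delta$.

\paragraph{Upper bound.}
The code is affine-invariant and has polynomially many codewords in its length, so it is testable with $q=O(1)$ queries~\cite{KL,BRS}. By~\cite{BHR}, there is then a distribution over sets $S=\{\alpha_1,\dots,\alpha_q\}$ such that every $\delta$-far $f$ has $f|_S\notin\C|_S$ with probability at least $1/3$. By invariance, the same holds for $aS+b$, with $a\in\Kk^*$ and $b\in\Kk$ uniform.

Let $\xi$ generate $\Kk$ over $\Ff_r$, and let $\ell=\lceil\log_rM\rceil\le n$. Draw $S,a,b$ and set
\[
W=\mathrm{span}_{\Ff_r}\{1,\xi,\dots,\xi^{\ell-1}\},\qquad V=W+\sum_i\alpha_iW,\qquad B=b+aV.
\]
Then $|B|\ge M$. For $x\in B$ and $e\le D$, the power $x^e$ lies in the $\Ff_r$-span of the products $\mu\xi^j$, where $j\le D\ell$ and $\mu$ is a monomial of degree at most $2D$ in $a,b,\alpha_1,\dots,\alpha_q$. There are $O(\ell)$ such products. Each codeword is an $\Ff_r$-linear function of $(1,x,\dots,x^D)$, so $\dim\C|_B=O(\ell)$.

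For fixed $w\in W\setminus\{0\}$ and $v\in V$, the set $awS+(b+av)\subseteq B$ is a uniformly random affine image of $S$. Let $f$ be $\delta$-far. With probability at least $1/5$ over $S,a,b$, it is inconsistent with $\C$ on at least $1/6$ of these sets. For random $(w,v)$, each of the $q$ points of such a set is uniform in $B$. In this event, therefore, $f|_B$ is $1/(6q)$-far from $\C|_B$.

By a union bound over $\C|_B$, with probability at least $1/2$ no codeword agrees with $f$ on $O(\ell)$ uniform points of $B$. Repeat the whole procedure $O(1)$ times, and reject if the unerased answers are inconsistent with $\C$. This algorithm is $M$-spread and makes $O(\log M)$ queries. Take $M=\lceil C_1t^{5/4}\rceil$ and apply Lemma~\ref{lm: spread}.

\paragraph{Lower bound.}
We follow the argument for linearity in~\cite{KRV}. Distinct points give distinct evaluation functionals on $\C$. After $s\le\log_rt$ queries, the functionals of the queried points span at most $r^s\le t$ functionals. The adversary erases every unqueried point whose functional is in this span.

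For a uniform codeword, each new unerased answer is then uniform and independent of the past. The same is true for a uniform function, which is $\delta$-far with probability $1-o(1)$. Hence more than $\log_rt$ queries are needed. \qed

\section{Further Directions}
Our exponent for twisted groups comes from a wasteful induction. We expect that for these groups the distribution of $(f(\gamma x_1),\dots,f(\gamma x_q))$ is always close to a product distribution, in which case $O(1)$ queries would suffice. We have not proved this.

It would also be interesting to know exactly which transitive groups make every testable property testable online. In our transitive counterexample, a point stabilizer has a small orbit besides its fixed point. Is this the only obstruction?

Finally, our learner searches exhaustively. One can ask for which properties there is a tester whose running time, and not only its query complexity, is polylogarithmic in $t$.

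\end{document}
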